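# Polyhomogeneity without corner conditions: a short proof via the radiation field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chruściel and Łęski proved that polyhomogeneous hyperboloidal data for semilinear wave equations and wave maps give polyhomogeneous solutions, with no compatibility conditions at the corner. We give a short proof of this result and of the theorem on first order systems behind it. We first expand only the radiation field, and then recover the expansion of the solution from it. Each step is an induction of a few lines. Existence is also proved directly, including on curved backgrounds.

## 1. Introduction

**Known results.** Chruściel and Lengard [2] proved that polyhomogeneity propagates from hyperboloidal data satisfying infinitely many corner conditions. Chruściel and Łęski [1] removed these conditions. Their central result is a regularity theorem for first order systems [1, Theorems 3.1, 3.7]. Together with an extension of the existence theory of [2], it gives their theorems on semilinear waves and wave maps [1, Theorems 1.1, 1.2, 2.7, 2.9].

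The simpler argument in [1, Appendix B] covers only linear systems with smooth coefficients. The quasilinear extension [3] follows the proof of [1] step by step. Hintz and Vasy [4, §7] and Kádár and Kehrberger [5, §7] prove analogous results at the corner between spacelike and null infinity. The general arguments in [1, 4, 5] use intermediate spaces of functions that have an expansion at one boundary face but only bounds at the other.

**What is new.** The new contribution is a proof that needs no such spaces. Let null infinity be $x=0$ and let the initial surface be $x=y$. One integration of the equations expresses the solution through its data and its radiation field $h$, up to terms that gain a factor $x^\delta$. We use this gain twice.

1. Since $x\le y$, it is also a gain of $y^\delta$. Iterating shows that $h$ is polyhomogeneous.
2. Now $h$ is a known function. Iterating the gain of $x^\delta$ gives the full expansion.

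This is Proposition 7. It replaces the $\mathcal F$- and $\mathcal T$-spaces, the extension operator, the Hölder estimates, the differentiated systems and the Moser estimates of [1]. It needs neither the index-set bookkeeping of [4, 5] nor the Mellin transform.

**Tools and credit.** No result of [1–5] is used. We use Taylor's formula, the interpolation, Sobolev and Gronwall inequalities, and the classical local theory of smooth semilinear wave systems [8, Chapter VI]: smooth data on a spacelike hypersurface have a smooth solution near it, unique in domains of dependence.

Integration along the two null directions comes from [1, 2], and the conormal spaces are Melrose's [7]. The energy estimate in §6 is an instance of Klainerman's vector field method, in a frame of the kind used in [4, 6].

## 2. Statements

### Spaces

Let $1/\delta$ be a positive integer, let $\mathcal O$ be a compact manifold (possibly with boundary), and put
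$$U=\{z=(x,y,v):\ 0<x\le y\le y_0,\ v\in\mathcal O\},\qquad X=x\partial_x,\quad Y=y\partial_y .$$
Fix finitely many vector fields $Z_A$ spanning $T\mathcal O$. We write $Z^\gamma$ for a product of $|\gamma|$ of the fields $X,Y,Z_A$. Restriction to the initial surface is denoted by $(Du)(y,v)=u(y,y,v)$. Functions may be vector valued, and $0\in\mathbb N$.

Let $\mathcal C^{a,b}$ consist of the smooth functions on $U$ with
$$|Z^\gamma u|\le C_{\gamma,\varepsilon}\,x^{a-\varepsilon}y^b\quad\text{for all }\gamma\text{ and all }\varepsilon>0,$$
and put $\mathcal C^a=\mathcal C^{a,0}$. Exponents add under multiplication. Since $x\le y$,
$$\mathcal C^{a+c,b}\subset\mathcal C^{a,b+c}\qquad(c\ge0).\tag{1}$$
For a vector space $\mathcal V$ of functions, put $\overline{\mathcal V}=\bigcap_N(\mathcal V+\mathcal C^N)$. In the following definitions $j,k\in\mathbb N$.

- $\mathcal A_y$ consists of the functions $\eta(y,v)$ that, for every $N$, are a finite sum of terms $c(v)y^{k\delta}\log^jy$ with $c$ smooth, plus an element of $\mathcal C^{0,N}$.
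- $\mathcal B$ consists of the finite sums of terms $(x/y)^{k\delta}(\log x)^j\,\eta(y,v)$ with $\eta\in\mathcal A_y$.
- $\mathcal A=\overline{\mathcal B}$ is the space of functions polyhomogeneous at the corner.
- $\mathcal A_x$ consists of the functions that, for every $N$, are a finite sum of terms $c(y,v)x^{k\delta}\log^jx$ with $c$ smooth, plus a remainder that is $O(x^N)$ with all its $X,\partial_y,Z_A$ derivatives.

Thus $C^\infty(\overline U)\subset\mathcal A_x\subset\mathcal A\subset\mathcal C^0$. On $\{y\ge\tau\}$, $\tau>0$, elements of $\mathcal A$ belong to $\mathcal A_x$. The space $\mathcal A$ is the space $\mathcal A^\delta_{\{0\le x\le y\}}$ of [1]. The Appendix checks this and explains how the definition in [1] has to be read.

Let $\mathrm{Diff}$ denote the finite sums $\sum c_\gamma Z^\gamma$ with matrix coefficients in $\mathcal A$. Call a smooth function $H(z,w)$ *admissible of order $m$* if

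- each $\partial_w^\gamma H(\cdot,w)$ satisfies the bounds defining $\mathcal C^0$, uniformly for bounded $w$;
- each $\partial_w^\gamma H(\cdot,0)$ lies in $\mathcal A$, and vanishes if $|\gamma|<m$.

This includes the functions "with a uniform zero of order $m$" of [1].

### First order systems

**Theorem 1.** *Let $B\in C^\infty(\overline U)$ and $L_{ij}\in\mathrm{Diff}$. Let $(\varphi,\psi)$ solve*
$$\begin{aligned}\partial_y\varphi+B\varphi&=x^\delta L_{11}\varphi+L_{12}\psi+s_1+G_1,\\ \partial_x\psi&=L_{21}\varphi+L_{22}\psi+s_2+G_2 .\end{aligned}\tag{2}$$

*(a) Let $G_1=G_2=0$ and $\alpha,\beta\in\mathbb R$. Suppose that $\varphi,\psi\in\mathcal C^\alpha$, $s_i\in x^\beta\mathcal A$ and $D\varphi,D\psi\in y^\beta\mathcal A_y$. Then*
$$\varphi,\psi\in x^\beta\mathcal A+y^\beta\mathcal A .$$

*(b) Let $\psi=(\psi_1,\psi_2)$ and*
$$(G_1,G_2)=x^{-p\delta}H\big(z,\,x^{q\delta}(\psi_1,x\psi_2,x\varphi)\big),$$
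*where $H$ is admissible of order $m$, and $p,q$ are integers with $q\ge1$ and $(mq-p)\delta>-1$. Suppose that $\varphi,\psi\in\mathcal C^{-1}$, that $\psi_1=O(x^{-\varepsilon})$ for all $\varepsilon>0$, and that*
$$s_i\in x^{\delta-1}\mathcal A,\qquad D\varphi\in y^{\delta-1}\mathcal A_y,\qquad D\psi\in\mathcal A_y .$$
*Then*
$$\psi\in\mathcal A_y+x^\delta\mathcal A,\qquad \varphi\in(D\varphi)(x,v)+x^{\delta-1}y\,\mathcal A .$$

Since $x\partial_y=(x/y)Y\in\mathrm{Diff}$, parts (a) and (b) contain Theorems 3.1 and 3.7 of [1].

### Wave equations

Let $n\ge2$ and $\kappa=(n-1)/2$. Take $\delta=1$ for odd $n$ and $\delta=1/2$ for even $n$. Let $\mathcal O$ be closed, of dimension $n-1$.

We use the coordinates of [1, §2] near a cut $\{x=y=0\}$ of null infinity. The space-time metric is $\mathfrak g=\Omega^{-2}g$, and the initial surface is $\mathcal S=\{y=\lambda(x,v)\}$. We assume:

- The components of $g$ lie in $\mathcal A_x\cap C^1$. At $x=0$ we have $g=dx\,dy+\mu$, where $\mu=\mu(y)$ is a Riemannian metric on $\mathcal O$.
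- $\Omega$ and $\lambda$ lie in $\mathcal A_x\cap C^1$, vanish at $x=0$, and have positive $x$-derivative there.
- $\mathrm{Scal}(g)-\Omega^{-2}\mathrm{Scal}(\mathfrak g)\in x^{\delta-1}\mathcal A_x$.

Here $C^1$ means $C^1$ up to $x=0$. These conditions hold under the hypotheses of [1, Theorems 2.7, 2.9].

**Theorem 2.** *Consider either of the following equations:*

*(i) $\Box_{\mathfrak g}f=H(z,f)$, with $H$ admissible of order $\ell$ and $(\ell-1)\kappa>1$;*

*(ii) the wave map equation $\Box_{\mathfrak g}f^a=-\Gamma^a_{bc}(f)\,\mathfrak g^{-1}(df^b,df^c)$, in coordinates centred at a point of the target.*

*Suppose that $f|_{\mathcal S}\in x^\kappa(\mathcal A_x\cap L^\infty)$ and $\partial_yf|_{\mathcal S}\in x^\kappa\mathcal A_x$. Then for some $y_0>0$ the solution exists on $\{x>0,\ \lambda\le y\le y_0\}$, and*
$$f\in x^\kappa(\mathcal A\cap L^\infty).$$
*In particular, $f\in x^\kappa(\mathcal A_x\cap L^\infty)$ on $\{y\ge\tau\}$ for every $\tau>0$.*

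On this region the spaces are defined by the same formulas as on $U$. The condition on $\ell$ is that of [1]: $\ell\ge4$ for $n=2$, $\ell\ge3$ for $n=3$, and $\ell\ge2$ for $n\ge4$. The extra conditions that [1] imposes on wave map data when $n=2$ are not needed.

**Corollary 3** ([1, Theorems 1.1, 1.2]). *In Minkowski space let $\mathcal H_\tau=\{t=\tau+\sqrt{1+r^2}\}$, and take expansions in $x=1/r$. For (i) or (ii), prescribe*
$$f|_{\mathcal H_0}\in x^\kappa(\mathcal A_x\cap L^\infty),\qquad \partial_\tau f|_{\mathcal H_0}\in x^\kappa\mathcal A_x .$$
*Then the solution exists on $\bigcup_{0\le\tau\le\tau_*}\mathcal H_\tau$ for some $\tau_*>0$. For every $\varepsilon>0$, it lies in $x^\kappa(\mathcal A_x\cap L^\infty)$ on $\bigcup_{\varepsilon\le\tau\le\tau_*}\mathcal H_\tau$.*

## 3. Elementary facts

Fix $\beta\in\mathbb R$ and put
$$\mathcal B_\beta=x^\beta\mathcal B+y^\beta\mathcal B,\qquad \mathcal M=\overline{\mathcal B_\beta},\qquad \mathcal M^{a,b}=\mathcal M+\mathcal C^{a,b}\quad(b\ge0).$$
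For the nonlinear results one may think of $\beta=0$, when $\mathcal M=\mathcal A$. Note that $\bigcap_a\mathcal M^{a,0}=\mathcal M$. The space $\mathcal B_\beta$ is spanned by the terms
$$x^c(\log x)^j\,\eta(y,v),\qquad c\in\delta\mathbb N\cup(\beta+\delta\mathbb N),\quad \eta\in y^{\beta-c}\mathcal A_y .\tag{3}$$

Looking separately at such terms and at remainders gives the following facts.

- $\mathcal A$ is a ring, and $\mathrm{Diff}$ preserves $\mathcal M$ and each $\mathcal C^{a,b}$.
- $D\mathcal M\subset y^\beta\mathcal A_y$ and $D\,\mathcal C^{a,b}\subset\mathcal C^{0,a+b}$.
- If $\eta\in y^\beta\mathcal A_y$, then both $\eta(y,v)$ and $\eta(x,v)$ belong to $\mathcal M$.

Suppressing $v$, define
$$Iu=\int_x^yu(x,s)\frac{ds}s,\qquad Ju=\int_y^xu(s,y)\frac{ds}s,\qquad Ku=\int_0^xu(s,y)\frac{ds}s .$$
The last integral is a Hadamard finite part. On $\mathcal C^a$ with $a>0$ it converges. On a term (3), it replaces $x^c\log^jx$ by its $X$-primitive of the form $x^c\cdot(\text{polynomial in }\log x)$, with no constant term if $c=0$.

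The two rules agree on $\mathcal B_\beta\cap\mathcal C^a$, whose elements contain only positive powers of $x$. So $K$ is a well-defined linear map on $\mathcal B_\beta+\mathcal C^a$ for $a>0$. We have $YI=XJ=XK=\mathrm{id}$.

**Lemma 4.** *The operators $I,J,K$ preserve $\mathcal M$. For $b\ge0$, the space $\mathcal C^{a,b}$ is preserved by $I$ for all $a$, by $J$ if $a\le0$, and by $K$ if $a>0$.*

*Proof.* For $u\in\mathcal C^{a,b}$, the undifferentiated bounds follow by integrating $x^{a-\varepsilon}y^b$. For $I$ this costs at most a factor $\log(y/x)$, which is absorbed in $x^{-\varepsilon}$.

The three operators commute with $Z_A$ and with the dilation field $X+Y$. Together with $YI=XJ=XK=\mathrm{id}$, this writes each derivative of the integral as a sum of derivatives of $u$ and integrals of derivatives of $u$. The statements about $\mathcal C^{a,b}$ follow.

By definition $K$ preserves $\mathcal B_\beta$. It also preserves each $\mathcal C^N$, $N>0$, so it preserves $\mathcal M$. Hence so does $J=K-DK$.

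For a term (3), the finite part integral in the variable $y$ gives $\tilde\eta\in y^{\beta-c}\mathcal A_y$ with $Y\tilde\eta=\eta$. Then
$$I\big(x^c(\log x)^j\eta\big)=x^c(\log x)^j\big(\tilde\eta(y,v)-\tilde\eta(x,v)\big)\in\mathcal M .$$
Since $I$ preserves each $\mathcal C^N$, it preserves $\mathcal M$. ∎

**Lemma 5.** *Let $a,b\ge0$. Then $\mathcal A+\mathcal C^{a,b}$ is a ring. If $u$ belongs to it, $H$ is admissible of order $m$, and $q\ge1$ is an integer, then $x^{-mq\delta}H(z,x^{q\delta}u)$ belongs to it too.*

*Proof.* The first claim holds because $\mathcal A$ is a ring and both summands lie in $\mathcal C^0$. For the second, Taylor's formula at $w=0$ gives
$$x^{-mq\delta}H(z,x^{q\delta}u)=\sum_{m\le|\gamma|<N}x^{(|\gamma|-m)q\delta}\,\frac{\partial_w^\gamma H(z,0)}{\gamma!}\,u^\gamma+x^{(N-m)q\delta}\sum_{|\gamma|=N}r_\gamma u^\gamma .$$
The first sum lies in the ring. Each $r_\gamma$ is a weighted integral of $\partial_w^\gamma H(z,sx^{q\delta}u)$ over $0\le s\le1$. Since $x^{q\delta}u$ is bounded with all its $Z$-derivatives, the chain rule gives $r_\gamma\in\mathcal C^0$. By (1), the last term lies in $\mathcal C^{a,b}$ for large $N$. ∎

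**Lemma 6.** *If $u\in\mathcal C^{a'}$ for some $a'$, and $u=O(x^{a-\varepsilon})$ for all $\varepsilon>0$, then $u\in\mathcal C^a$.*

*Proof.* In the variables $\log(x/y)$ and $\log y$, the set $U$ is a quadrant times $\mathcal O$. On each unit square times $\mathcal O$, the function $x$ varies by a bounded factor. Apply there the interpolation inequality $\|u\|_{C^j}\le C\|u\|_{C^0}^{1-j/k}\|u\|_{C^k}^{j/k}$, with $k$ large. ∎

## 4. The main argument

**Proposition 7.** *Let $\alpha\in-\delta\mathbb N$ and $L\in\mathrm{Diff}$. Let $u=(\phi,\psi)\in\mathcal C^\alpha$ satisfy $Du\in y^\beta\mathcal A_y$. Suppose that, for all $a\ge\alpha$ and $b\ge0$,*
$$u\in\mathcal M^{a,b}\quad\Longrightarrow\quad Y\phi,\ \ X\psi-L\phi\ \in\ \mathcal M^{a+\delta,b}.$$
*Then $u\in\mathcal M$.*

*Proof.* We have $\phi=(D\phi)(x,v)+IY\phi$. By Lemma 4, the hypothesis therefore gives
$$u\in\mathcal M^{a,b}\quad\Longrightarrow\quad \phi,\ X\psi\in\mathcal M^{a+\delta,b}.\tag{4}$$

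*The radiation field exists.* If $u\in\mathcal M^{a,0}$ and $a+\delta\le0$, then (4) and $\psi=D\psi+JX\psi$ give $u\in\mathcal M^{a+\delta,0}$. Starting from $a=\alpha$, we reach $u\in\mathcal M^{0,0}$. Then $X\psi\in\mathcal M^{\delta,0}$, so $KX\psi$ is defined. The function $h=\psi-KX\psi$ is independent of $x$, and we call it the radiation field. Thus
$$\psi=h+KX\psi,\qquad h=D\psi-DKX\psi .\tag{5}$$

*The radiation field is polyhomogeneous.* Suppose that $u\in\mathcal M^{0,b}$. By (4), Lemma 4 and (1),
$$\phi,\ KX\psi\in\mathcal M^{\delta,b}\subset\mathcal M^{0,b+\delta}.$$
The second identity in (5) gives $h\in y^\beta\mathcal A_y+\mathcal C^{0,b+\delta}$. The first then gives $u\in\mathcal M^{0,b+\delta}$. By induction these statements hold for all $b\in\delta\mathbb N$. Hence $h\in y^\beta\mathcal A_y\subset\mathcal M$.

*The solution is polyhomogeneous.* Suppose that $u\in\mathcal M^{a,0}$ with $a\ge0$. Since $h\in\mathcal M$, (4) and Lemma 4 put both $\phi$ and $\psi=h+KX\psi$ in $\mathcal M^{a+\delta,0}$. By induction, $u\in\bigcap_a\mathcal M^{a,0}=\mathcal M$. ∎

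## 5. Proof of Theorem 1

In case (a), put $\nu=\delta$ and decrease $\alpha$ so that $\alpha\in-\delta\mathbb N$.

In case (b), put $\nu=1$ and $\alpha=\beta=0$. We first check that $\psi\in\mathcal C^0$. Lemma 6 gives $\psi_1\in\mathcal C^0$, so $(\psi_1,x\psi_2,x\varphi)\in\mathcal C^0$. The condition on $m$ says that $(mq-p)\delta+1-\delta\in\delta\mathbb N$, so $x^{1-\delta}G_i\in\mathcal C^0$ by Lemma 5. Now (2) gives $X\psi\in\mathcal C^0$, and hence $\psi=D\psi+JX\psi\in\mathcal C^0$.

In both cases, let the matrix $R$ solve $\partial_yR=-BR$ with $DR=1$. Both $R$ and $R^{-1}$ are smooth on $\overline U$. Put $\phi=x^\nu R^{-1}\varphi$. Then $u=(\phi,\psi)$ lies in $\mathcal C^\alpha$, its data lie in $y^\beta\mathcal A_y$, and (2) becomes
$$Y\phi=x^\delta yF_1,\qquad X\psi=L\phi+x^\delta F_2,$$
where $L=xL_{21}x^{-\nu}R\in\mathrm{Diff}$ and
$$F_1=x^\nu R^{-1}L_{11}(x^{-\nu}R\phi)+x^{\nu-\delta}R^{-1}(L_{12}\psi+s_1+G_1),$$
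$$F_2=x^{1-\delta}(L_{22}\psi+s_2+G_2).$$

If $u\in\mathcal M^{a,b}$ with $a\ge\alpha$, then $F_1,F_2\in\mathcal M^{a,b}$. For the nonlinear terms this is Lemma 5. Proposition 7 therefore gives $u\in\mathcal M$, and then $F_1,F_2\in\mathcal M$. Integrating the equation for $\phi$, we obtain
$$\varphi=R\big((D\varphi)(x,v)+x^{\delta-\nu}I(yF_1)\big).\tag{6}$$

In case (a), (6) shows that $\varphi\in\mathcal M$. This proves (a), because $\mathcal M=x^\beta\mathcal A+y^\beta\mathcal A$ (Appendix, A.2).

In case (b), Lemma 4 with $\beta=1$ says that $I$ preserves $y\mathcal A$. So both $I(yF_1)$ and $R-1=-I(yBR)$ lie in $y\mathcal A$, and (6) gives the claim for $\varphi$. It follows that $\phi\in x^\delta\mathcal A$, and hence $X\psi\in x^\delta\mathcal A$. The operator $K$ preserves $x^\delta\mathcal B$, and therefore $x^\delta\mathcal A$. Thus $\psi=h+KX\psi\in\mathcal A_y+x^\delta\mathcal A$. ∎

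## 6. Proof of Theorem 2

For wave maps, extend the Christoffel symbols smoothly from a neighbourhood of $0$ to the whole coordinate space. The solution we construct is $O(x^\kappa)$, so it stays in that neighbourhood once $y_0$ is small.

### Step 1. Normal form

Put $\mathcal A_x^0=\mathcal A_x\cap L^\infty=C^\infty+x^\delta\mathcal A_x$. By Taylor's formula, this ring is closed under composition with smooth functions. By hypothesis $g^{xx},g^{yy},g^{xA},g^{yA}\in x\mathcal A_x^0$, and $g^{xy}=2$ at $x=0$.

We make one change of coordinate, which is not needed in Minkowski space. Choose a smooth $\xi(y,v)$ with $4\partial_y\xi=-\partial_xg^{xx}|_{x=0}$, and replace $x$ by
$$\hat x=\lambda\exp\big(\xi(y,v)-\xi(\lambda,v)\big)=xe^\zeta,\qquad\zeta\in\mathcal A_x^0 .$$
The inverse change has the same form, because each iteration of $x=\hat xe^{-\zeta(x,y,v)}$ determines $x/\hat x$ to a further order $\delta$.

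Both changes preserve $\mathcal A_x$ and $\mathcal A$. Indeed, $\hat x^c\log^j\hat x=x^ce^{c\zeta}(\log x+\zeta)^j$. The remainder bounds are unaffected, since each of $X,\partial_y,Z_A$ changes by an $\mathcal A_x^0$-multiple of $X$.

Now $\mathcal S=\{\hat x=y\}$, and modulo $x^{1+\delta}\mathcal A_x$,
$$g^{-1}(d\hat x,d\hat x)\equiv e^{2\zeta}(g^{xx}+4x\,\partial_y\xi)\equiv0 .$$
Drop the hat. We then have $g^{xx}\in x^{1+\delta}\mathcal A_x$ and $g^{yy},g^{xA},g^{yA}\in x\mathcal A_x$, while $g^{xy}\in\mathcal A_x^0$ is positive up to $x=0$. Hence the tensor $\mathbf G=xy\,g^{-1}/(2g^{xy})$ satisfies
$$\mathbf G(du,du)=Xu\,Yu+xy\,|d_vu|^2_{\hat\mu(y)}+Q(du,du).\tag{7}$$
Here $\hat\mu(y)$ is a smooth family of metrics on $\mathcal O$, and $Q$ is a combination, with coefficients in $\mathcal A$, of
$$x^\delta(Xu)^2,\quad x^\delta(Yu)^2,\quad x^{1+\delta}y\,Z_Au\,Z_Bu,\quad xy\,Xu\,Z_Au,\quad xy\,Yu\,Z_Au .$$

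Fix a smooth positive density $dv$ on $\mathcal O$, and take divergences with respect to $\frac{dx}x\frac{dy}y\,dv$. Put $Pu=\operatorname{div}\mathbf G(du,\cdot)$. By (7),
$$P-XY\in x^\delta\,\mathrm{Diff}.\tag{8}$$

Let $\sqrt{|g|}\,dx\,dy\,dv$ be the volume density of $g$, and put $\theta=(2g^{xy}\sqrt{|g|})^{1/2}\in\mathcal A_x^0$. Then
$$xy\sqrt{|g|}\;\Box_g(w/\theta)=\operatorname{div}\big(\theta^2\,\mathbf G(d(w/\theta),\cdot)\big)=\theta Pw-wP\theta .$$
Since $X\theta\in x^\delta\mathcal A$, (8) gives $P\theta\in x^\delta\mathcal A$. We also have the standard conformal identity
$$\Box_g(\Omega^{-\kappa}f)=\Omega^{-\kappa-2}\Box_{\mathfrak g}f+\tfrac{n-1}{4n}\big(\mathrm{Scal}(g)-\Omega^{-2}\mathrm{Scal}(\mathfrak g)\big)\Omega^{-\kappa}f .$$

Write $f=\omega w$ with $\omega=\Omega^\kappa/\theta$. Note that $x^{-\kappa}\omega$ is an invertible element of $\mathcal A_x^0$. The equation becomes
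$$Pw=\mathcal N:=x^\delta c_0w+\begin{cases}c_1\,x^{-1-\kappa}H(z,\omega w)&\text{in case (i)},\\[2pt]-\omega^{-1}\,\Gamma(\omega w)\,\mathbf G\big(d(\omega w),d(\omega w)\big)&\text{in case (ii)},\end{cases}\tag{9}$$
with $c_0,c_1\in\mathcal A$. The two nonlinear terms carry the factors $x^{(\ell-1)\kappa-1}$ and $x^\kappa$ respectively. Both exponents are positive multiples of $\delta$.

Finally, consider the data. We have $Dw\in\mathcal A_y\cap L^\infty$, so $D(X+Y)w=YDw\in y^\delta\mathcal A_y$. In the new coordinates, the hypothesis on $\partial_yf$ gives $D(Y+y\,\partial_y\xi\,X)w\in y\mathcal A_y$. Hence, for small $y_0$,
$$Dw\in\mathcal A_y\cap L^\infty,\qquad DXw,\ DYw\in y^\delta\mathcal A_y .\tag{10}$$

### Step 2. Existence of a solution $w\in\mathcal C^0$

Fix $\sigma=\delta/(\ell+5)$, taking $\ell=2$ for wave maps. Put
$$W[u]=\big(x^\sigma u,\ Xu,\ Yu,\ \sqrt{xy}\,Z_Au\big),\qquad W=W[w].$$
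The form $Q(du,du)$ is $x^{2\sigma}$ times a quadratic form in $W[u]$. By (7), (9) and Taylor's formula for $H$,
$$Pu=XYu+x^\sigma\mathcal L\,W[u],\qquad \mathcal N=x^\sigma F(z,W),\qquad F(z,0)=0,\tag{11}$$
where $\mathcal L$ is a first order operator in $X,Y,Z_A$. The coefficients of $\mathcal L$ and of the quadratic form are bounded with all their $Z$-derivatives. All $Z$- and $W$-derivatives of $F$ are bounded for bounded $W$.

**Domains.** Let $T=\log(y/x)$ and $V=Y-2X$. In the coordinate neighbourhood, where we may assume $x<1$, consider for large $\Lambda$ the compact sets
$$U_\Lambda=\{0\le T\le\Lambda,\quad \log y-x^\sigma\le\log y_0,\quad \log(y/x^2)\le3\Lambda\}.$$
Their union contains $U$, and $y\le ey_0$ on them.

By (7), the differentials of $T$, $\log y-x^\sigma$ and $\log(y/x^2)$ have $\mathbf G$-squares
$$-1+O(x^{2\sigma}),\qquad-\sigma x^\sigma+O(x^{2\sigma}),\qquad-2+O(x^{2\sigma}).$$
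For small $y_0$ these are negative and $V$ is timelike. All three functions increase along $V$. So every face of $U_\Lambda$ other than $T=0$ is a spacelike future boundary.

In the variables $(\log y,v)$, each slice $\Sigma_T$ of $U_\Lambda$ is an interval containing $[-\Lambda,\log y_0]$, times $\mathcal O$. Hence $H^n(\Sigma_T)\subset L^\infty$, with a uniform constant. All constants below are independent of large $\Lambda$ and of small $y_0$.

**Energy.** For a function $u$, consider the current
$$\mathbf j=\big(\mathbf G(du,du)+x^{2\sigma}u^2\big)V-2(Vu)\,\mathbf G(du,\cdot).$$
This is the usual energy current of the timelike field $V$, so its flux through spacelike future boundaries is nonnegative. Its density on $\Sigma_T$ is
$$\mathbf j(T)=2(Xu)^2+(Yu)^2+3xy|d_vu|_{\hat\mu}^2+3x^{2\sigma}u^2+O(x^{2\sigma})|W[u]|^2\ \asymp\ |W[u]|^2 .$$

Let $V\mathbf G$ denote the Lie derivative. Since $V(xy)=-xy$ and $V\hat\mu=O(y)$, the middle term of (7) contributes a nonpositive term to $V\mathbf G$. Also $Vx^{2\sigma}\le0$. Therefore
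$$\begin{aligned}\operatorname{div}\mathbf j&=(V\mathbf G)(du,du)+V(x^{2\sigma}u^2)-2\,Vu\,Pu\\&\le Cx^\sigma|W[u]|^2+C|W[u]|\,|Pu| .\end{aligned}\tag{12}$$

Apply this to the components of $u=Z^\gamma w$ for $|\gamma|\le k$, and put
$$E_k(T)=\sum_{|\gamma|\le k}\|Z^\gamma W\|_{L^2(\Sigma_T)}^2 .$$
The vector $W[Z^\gamma w]$ equals $Z^\gamma W$ plus lower derivatives of $W$, and $XY$ commutes with $Z^\gamma$. So (11) gives
$$|PZ^\gamma w|\le Cx^\sigma\sum_{|\gamma'|\le k}\big(|Z^{\gamma'}W|+|Z^{\gamma'}(F(z,W))|\big).$$

Expand the last term by the chain rule. In each product, at most one factor has more than $k/2$ derivatives on $W$. Bound the highest factor in $L^2$ and the others by Sobolev embedding. Terms with no differentiated factor are $O(|W|)$, because $F(z,0)=0$.

Since $x^\sigma\le Cy_0^\sigma e^{-\sigma T}$, integrating (12) yields
$$E_k(T)\le C_kE_k(0)+y_0^\sigma\int_0^Te^{-\sigma s}\,\Phi_k\big(E_{\lfloor k/2\rfloor+n}(s)\big)\,E_k(s)\,ds,\tag{13}$$
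with increasing functions $\Phi_k$.

**Initial energy.** The fields $S=X+Y$ and $Z_A$ are tangent to $T=0$. Substitute $Y=S-X$ in (9) and (11). This gives
$$X^2w=SXw+x^\sigma(\cdots),$$
where the bracket contains at most one $X$-derivative of $w$. Differentiate repeatedly and use (10). By induction on the number of $X$-derivatives, $Z^\gamma W=O(y^\sigma)$ on $T=0$ for every $\gamma$. Since $y^{2\sigma}$ is integrable against $dy/y$, each $E_k(0)$ is bounded uniformly.

**Continuation.** For $k=2n$, inequality (13) involves only $E_{2n}$. For small $y_0$, a continuity argument bounds $E_{2n}$ uniformly, as long as the solution exists. Fix such a $y_0$.

For $k>2n$ we have $\lfloor k/2\rfloor+n<k$. Gronwall's inequality and induction therefore bound every $E_k$, uniformly in $T$ and $\Lambda$.

A solution on $U_\Lambda\cap\{T<T_*\}$ thus has all derivatives bounded. It extends smoothly to $T=T_*$, and then beyond by local existence. So the solution exists on every $U_\Lambda$, and by uniqueness on $U$. By Sobolev embedding, every $Z^\gamma W$ is bounded. In particular $Xw\in\mathcal C^0$, and $w=Dw+JXw\in\mathcal C^0$.

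### Step 3. Polyhomogeneity

Apply Proposition 7 with $\alpha=\beta=0$, $\phi=Xw$, $\psi=w$ and $L=1$. The data are as required by (10), and $X\psi-L\phi=0$.

If $w\in\mathcal A+\mathcal C^{a,b}$ with $a,b\ge0$, then (8), (9) and Lemma 5 (with $q\delta=\kappa$) give
$$Y\phi=(XY-P)w+\mathcal N\in x^\delta(\mathcal A+\mathcal C^{a,b}).$$
Hence $w\in\mathcal A$.

Finally, $Xw=(DXw)(x,v)+IY\phi\in\mathcal C^\delta$. So $w=Dw+JXw$ is bounded, and $f=\omega w\in x^\kappa(\mathcal A\cap L^\infty)$. ∎

### Proof of Corollary 3

Take $x=1/(t+r)$ and $y=t-r$. The Minkowski metric is
$$x^{-2}\big(dx\,dy+\tfrac14(1-xy)^2g_{S^{n-1}}\big),$$
and $\mathcal H_0=\{x=y\}$. So the geometric hypotheses of Theorem 2 hold with $\Omega=\lambda=x$.

We have $1/r=2x/(1-xy)$ and $y=\tau+\sqrt{1+r^2}-r$. Thus $(x,y)$ and $(1/r,\tau)$ are smoothly related near null infinity, and they define the same space $\mathcal A_x$. The identity
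$$(1+x^2)\partial_y=\partial_\tau+x^2(\partial_x+\partial_y)$$
shows that the data satisfy the hypotheses of Theorem 2, since $\partial_x+\partial_y$ is tangent to $\mathcal H_0$.

On $\mathcal H_\tau$ we have $\tau\le y\le\tau+1/(2r)$. So Theorem 2 gives the conclusion for $\tau\le y_0/2$ and $r\ge1/y_0$. The remaining part of $\mathcal H_0$ is relatively compact, and local existence and uniqueness complete the solution there for small $\tau_*$. ∎

## Appendix. Comparison of function spaces

This appendix only translates our spaces into the notation of [1].

### A.1. The space $\mathcal A$

In [1], a smooth function $u$ lies in $\mathcal A^\delta_{\{0\le x\le y\}}$ if, for every $m$, it is a finite sum of terms
$$c\,(x/y)^{k\delta}y^{l\delta}\log^ix\,\log^jy,\qquad i,j,k,l\in\mathbb N,\quad c\in C^m(\overline U).\tag{14}$$
This is the description in [1, Proposition A.3], and it is the one that the proofs there produce.

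Formula (A.1) of [1] instead asks for $C^\infty$ coefficients and a $C^m$ remainder. The two are treated there as equivalent, but read literally the latter is smaller, and the theorems fail for it. For example, take
$$\partial_x\psi_1=0,\qquad\partial_x\psi_2=\psi_1\log x,\qquad D\psi=(y^y,0).$$
The coefficient of $x\log x$ in $\psi_2$ is $y^y$, whose expansion contains unboundedly high powers of $\log y$. So (14) is the reading to use. Hypotheses stated in the smaller class are of course covered.

We show that (14) describes exactly $\mathcal A$. If $u\in\mathcal A$, write it as an element of $\mathcal B$ plus an element of $\mathcal C^{m+2}\subset C^m(\overline U)$. Expanding its finitely many coefficients $\eta\in\mathcal A_y$ to order $m+2$ gives (14).

Conversely, suppose that $u$ has the form (14) for all $m$. Then $u\in\mathcal C^0$. Fix $N$ and take $m\ge2N$. Taylor-expand the coefficients in $x$. In the resulting terms with $k\delta\ge N$, expand them in $y$ as well. Since $(x/y)^Ny^N=x^N$, we find that, up to $O(x^{N-\varepsilon})$ for all $\varepsilon>0$, $u$ is a finite sum of terms
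$$(x/y)^{k\delta}(\log x)^i\,\eta_{ki}(y,v)\qquad(k\delta<N)$$
and
$$c(v)\,(x/y)^{k\delta}y^{l\delta}\log^ix\,\log^jy\qquad(k\delta\ge N>l\delta).$$

The functions $\eta_{ki}$ and $c$ are determined by $u$: first let $x\to0$ at fixed $y$, and then let $y\to0$ at fixed $x/y$. So they do not depend on $m$. Hence each $c$ is smooth, and each $\eta_{ki}$ is, for every $m$, a finite sum of terms $y^{l\delta}\log^jy$ with $C^{m-N}$ coefficients.

Taylor expansion in $y$, uniqueness of its coefficients, and Lemma 6 in one variable give $\eta_{ki}\in\mathcal A_y$. The finite sum therefore lies in $\mathcal B$, and the error lies in $\mathcal C^N$ by Lemma 6. Thus $u\in\mathcal A$. The one-variable part of this argument also identifies $\mathcal A_x$ with the space $\mathcal A^\delta_{\{x=0\}}$ of [1].

### A.2. The identity $\mathcal M=x^\beta\mathcal A+y^\beta\mathcal A$

We have $x^\beta\mathcal A=\overline{x^\beta\mathcal B}$ and $y^\beta\mathcal A=\overline{y^\beta\mathcal B}$, which gives the inclusion $\supset$. If $\beta\in\delta\mathbb Z$, one of $x^\beta\mathcal B$ and $y^\beta\mathcal B$ contains the other, and equality follows.

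Otherwise, let $u\in\mathcal M$. Choose $p_N\in x^\beta\mathcal B$ and $q_N\in y^\beta\mathcal B$ with $u-p_N-q_N\in\mathcal C^N$. The differences $p_{N+1}-p_N$ and $q_{N+1}-q_N$ are annihilated by coprime polynomials in $X$. By Bézout's identity, each is a polynomial in $X$ applied to their sum, so each lies in $\mathcal C^N$.

Now use Borel summation. Take a cutoff $\chi$ equal to $1$ near $0$, and put
$$p=p_0+\sum_N\chi(x/\varepsilon_N)\,(p_{N+1}-p_N).$$
Choose $\varepsilon_N\downarrow0$ so that the $N$th term and its $Z$-derivatives of order at most $N$ are bounded by $2^{-N}x^{N-1}$. Then $p-p_N\in\mathcal C^N$ for all $N$. Hence $p\in x^\beta\mathcal A$ and $u-p\in y^\beta\mathcal A$.
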